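# Spin 0 Duffin-Kemmer-Petiau fields as sources of torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin 0 Duffin-Kemmer-Petiau (DKP) field in Einstein-Cartan theory, with the metric and the torsion generated by the field itself. First we solve the Cartan equation. The result is General Relativity coupled to a field with values in a hyperbolic plane, whose curvature is fixed by Newton's constant.

Next we compare this theory with the Klein-Gordon (KG) one. For equal masses and a cosmological constant $\Lambda\le0$, the two have no non-vacuum space-time in common, even locally. For unequal masses the same holds if the field vanishes or decays somewhere. An open set of DKP space-times cannot be produced by any number of KG fields with any potential, and no point transformation maps the theory to a complex KG field coupled nonminimally to the scalar curvature.

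## I. Introduction

In Minkowski space-time, with signature $(+---)$, the DKP field [1] of mass $m>0$ obeys

$$
(i\beta^a\partial_a-m)\psi=0,\qquad \beta^a\beta^b\beta^c+\beta^c\beta^b\beta^a=\beta^a\eta^{bc}+\beta^c\eta^{ba}.\tag{1}
$$

Its Lagrangian is

$$
L=\tfrac i2\left(\bar\psi\beta^a\partial_a\psi-\partial_a\bar\psi\,\beta^a\psi\right)-m\bar\psi\psi,\qquad \bar\psi=\psi^\dagger\left(2(\beta^0)^2-1\right).\tag{2}
$$

Spin 0 corresponds to the five-component representation $\psi=(\psi_b,\psi_4)$, in which

$$
(\beta^a\psi)_b=\delta^a_b\psi_4,\qquad(\beta^a\psi)_4=\psi^a,\qquad\bar\psi\psi=\psi_a^*\psi^a+|\psi_4|^2.\tag{3}
$$

This field is equivalent to the KG field under electromagnetic coupling [2] and in Riemannian space-times [3]. Lunardi, Pimentel and Teixeira [4] found that the equivalence fails in a Riemann-Cartan space-time, where minimal coupling makes the DKP field interact with torsion while the KG field does not. Their analysis was extended to spin 1 [5] and to massless fields [6]. Kaźmierczak [7] studied how such couplings depend on the divergences added to a Lagrangian.

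The result of [4] compares wave equations on a prescribed background. In Einstein-Cartan theory [8], however, torsion is fixed by the matter. Its effect on a scalar could then cancel, or be absorbed by a change of variables, or be imitated by another mass, potential or curvature coupling.

Here we examine these possibilities in the full nonlinear theory. The elimination of nondynamical torsion is a known technique. It has been carried out for broad classes of scalar couplings in [9,10], and our Lagrangian (10) is a member of the class in [9]. What we add is the identification of the theory selected by the DKP field (Result 1) and three inequivalence theorems (Results 2–4), which to our knowledge are new. Result 2 is the main one: it extends the inequivalence of [4] from the equations to every individual non-vacuum space-time. All fields are assumed smooth.

## II. DKP field in Einstein-Cartan theory

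We use the conventions of [4]. The connection is $\Gamma_{\mu\nu}{}^\alpha=\overset{r}{\Gamma}_{\mu\nu}{}^\alpha-K_{\mu\nu}{}^\alpha$, where $\overset{r}{\Gamma}$ is the Christoffel connection and the contorsion $K_{\mu\nu\alpha}$ is antisymmetric in its last two indices. A semicolon denotes the Riemannian covariant derivative, and $\Box$ is the Riemannian wave operator. With $K_\alpha=K_{\mu\alpha}{}^\mu$ we have

$$
\nabla_\mu B^\mu=B^\mu{}_{;\mu}-K_\mu B^\mu.\tag{4}
$$

The Ricci tensor is $R_{\nu\alpha}=\partial_\mu\Gamma_{\nu\alpha}{}^\mu-\partial_\nu\Gamma_{\mu\alpha}{}^\mu+\Gamma_{\mu\rho}{}^\mu\Gamma_{\nu\alpha}{}^\rho-\Gamma_{\nu\rho}{}^\mu\Gamma_{\mu\alpha}{}^\rho$. With $\kappa=8\pi G_N$, the action is

$$
S=\int d^4x\sqrt{-g}\left[-\frac{R+2\Lambda}{2\kappa}+\frac i2\left(\bar\psi\beta^\mu\nabla_\mu\psi-\nabla_\mu\bar\psi\,\beta^\mu\psi\right)-m\bar\psi\psi\right].\tag{5}
$$

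The tetrad, the contorsion and $\psi$ are varied independently.

### A. Solution of the Cartan equation

In the representation (3), the Lorentz generators $[\beta^a,\beta^b]$ treat $\psi_4$ as a scalar and $\psi_a$ as a covector. Put $\psi_a=iA_a/\sqrt m$ and $\psi_4=\sqrt m\,\varphi$. The matter part of (5) is

$$
L_m=\tfrac12\left(A^{*\mu}\partial_\mu\varphi-\varphi^*\nabla_\mu A^\mu+\text{c.c.}\right)-A_\mu^*A^\mu-m^2|\varphi|^2.
$$

By (4) it equals, up to a divergence,

$$
\left[A^{*\mu}\left(\partial_\mu+\tfrac12K_\mu\right)\varphi+\text{c.c.}\right]-A_\mu^*A^\mu-m^2|\varphi|^2.
$$

Hence $A_\mu=(\partial_\mu+\frac12K_\mu)\varphi$, as found in [4], and

$$
L_m=g^{\mu\nu}\left(\partial_\mu+\tfrac12K_\mu\right)\varphi^*\left(\partial_\nu+\tfrac12K_\nu\right)\varphi-m^2|\varphi|^2.\tag{6}
$$

On a prescribed background this gives

$$
\left(\Box+m^2+\tfrac12K^\mu{}_{;\mu}-\tfrac14K_\mu K^\mu\right)\varphi=0.\tag{7}
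$$

The torsion terms can cancel. They do so, for instance, when $K_\mu=-2\partial_\mu\ln f$ with $f>0$ and $\Box f=0$. So we must find which torsion the field actually generates.

Decompose the contorsion as

$$
K_{\mu\nu\alpha}=\tfrac13(g_{\mu\alpha}K_\nu-g_{\mu\nu}K_\alpha)+\mathcal A_{\mu\nu\alpha}+\mathcal T_{\mu\nu\alpha},\tag{8}
$$

where $\mathcal A$ is totally antisymmetric and $\mathcal T$ is traceless with $\mathcal T_{[\mu\nu\alpha]}=0$. Then

$$
\begin{aligned}
R&=\overset{r}{R}+2K^\mu{}_{;\mu}-K_\mu K^\mu-K_{\nu\rho\mu}K^{\mu\nu\rho}\\
&=\overset{r}{R}+2K^\mu{}_{;\mu}-\tfrac23K_\mu K^\mu-\mathcal A_{\mu\nu\rho}\mathcal A^{\mu\nu\rho}+\tfrac12\mathcal T_{\mu\nu\rho}\mathcal T^{\mu\nu\rho}.
\end{aligned}\tag{9}
$$

Since (6) does not contain $\mathcal A$ or $\mathcal T$, their field equations set them to zero. Define

$$
M^2=\frac4{3\kappa},\qquad X=\sqrt{M^2+|\varphi|^2},\qquad V=m^2|\varphi|^2.
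$$

Dropping a divergence, the Lagrangian becomes

$$
L=-\frac{\overset{r}{R}+2\Lambda}{2\kappa}+\partial_\mu\varphi^*\partial^\mu\varphi-V+\tfrac12K^\mu\partial_\mu|\varphi|^2+\tfrac14X^2K_\mu K^\mu.\tag{10}
$$

Because $X$ never vanishes, the equation for $K_\mu$ always has a unique solution,

$$
K_\mu=-\partial_\mu\ln\left(1+|\varphi|^2/M^2\right).\tag{11}
$$

Each eliminated variable was fixed uniquely by its own algebraic equation, so substitution in the action preserves the set of solutions. From now on all curvature tensors are Riemannian. We obtain

$$
L=-\frac{R+2\Lambda}{2\kappa}+\partial_\mu\varphi^*\partial^\mu\varphi-\partial_\mu X\partial^\mu X-V.\tag{12}
$$

The kinetic term is the one induced on the hyperboloid $X^2-|\varphi|^2=M^2$ in a three-dimensional Minkowski space. Writing $\varphi=\varphi^1+i\varphi^2=\rho e^{i\alpha}$, the field-space metric is

$$
G=G_{AB}\,d\varphi^Ad\varphi^B=\frac{d\rho^2}{1+\rho^2/M^2}+\rho^2d\alpha^2.\tag{13}
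$$

Let $h_{\mu\nu}=G_{AB}\partial_\mu\varphi^A\partial_\nu\varphi^B$. The field equations of (12) are

$$
R_{\mu\nu}=2\kappa h_{\mu\nu}-(\kappa V+\Lambda)g_{\mu\nu},\tag{14}
$$

$$
\Box\varphi+m^2\varphi=\frac{\Box X}{X}\,\varphi=\frac{h^\mu{}_\mu-V}{M^2}\,\varphi.\tag{15}
$$

The last equality follows by applying $\Box$ to $X^2-|\varphi|^2=M^2$. We have therefore shown the following.

**Result 1.** *The solutions of the Einstein-Cartan-DKP theory (5) correspond one to one, up to local Lorentz transformations, to the solutions of (14)–(15). These equations describe General Relativity coupled to a field in the complete hyperbolic plane of curvature $-1/M^2=-3\kappa/4$, with potential $m^2|\varphi|^2$. The contorsion is the pure trace given by (8) and (11).*

We shall need local solutions with prescribed properties. Equations (14)–(15) form an Einstein-wave map system with a potential, so data satisfying the constraints have a local development [11]. Take any analytic $\varphi(x,y,z)$ near the origin, with zero normal derivative, zero extrinsic curvature and spatial metric $\Omega^4\delta_{ij}$. The only nontrivial constraint is

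$$
-4\Delta\Omega=\kappa\,\Omega\,\delta^{ij}h_{ij}+(\kappa V+\Lambda)\Omega^5.\tag{16}
$$

By the Cauchy-Kovalevskaya theorem it has a local solution with $\Omega=1$ and $\partial_x\Omega=0$ on the plane $x=0$. Thus every such $\varphi(x,y,z)$ is the initial value of a local solution.

### B. Comparison with the KG field

A minimally coupled complex KG field $\Phi=|\Phi|e^{i\tilde\alpha}$ of mass $\tilde m>0$ generates no torsion. It obeys $\Box\Phi+\tilde m^2\Phi=0$, together with (14) for

$$
\tilde h_{\mu\nu}=\partial_{(\mu}\Phi^*\partial_{\nu)}\Phi,\qquad\tilde V=\tilde m^2|\Phi|^2.
$$

Suppose that one metric $g$ solves both theories on a connected region, with the same $\kappa$ and the same $\Lambda\le0$. We assume no relation between $\varphi$ and $\Phi$.

We begin by reading the fields off the Ricci tensor, as in the geometrization of a real scalar by Kuchař and by Krongos and Torre [12]. The two versions of (14) give

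$$
\tilde h_{\mu\nu}-h_{\mu\nu}=\lambda g_{\mu\nu},\qquad\lambda=\tfrac12(\tilde V-V).\tag{17}
$$

Both $h$ and $\tilde h$ are positive semidefinite and have rank at most two. If $\lambda\neq0$ at a point, then $\lambda g$ is definite on a three-dimensional spacelike subspace. One of $\tilde h=h+\lambda g$ and $h=\tilde h-\lambda g$ is then positive definite on that subspace, which is impossible. Therefore

$$
\tilde h=h,\qquad|\Phi|=c|\varphi|,\qquad c=m/\tilde m.\tag{18}
$$

Suppose that $h$ has rank two at some point. Near that point $\varphi$ and $\Phi$ are submersions with the same kernel, so $\Phi=F(\varphi)$. By (18), $F$ is a local isometry from the hyperbolic plane to the flat plane, which cannot exist. Hence $h$ has rank at most one everywhere.

It remains to exclude the solutions of lower rank. Our tool is the Raychaudhuri equation [13]. For a unit timelike gradient $n$, with expansion $\theta=n^\mu{}_{;\mu}$ and $\dot\theta=n^\mu\partial_\mu\theta$, it gives

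$$
\dot\theta+\tfrac13\theta^2+R_{\mu\nu}n^\mu n^\nu\le0.\tag{19}
$$

Put $u=|\varphi|^2/M^2$.

**Constant modulus.** Suppose that $u$ is a positive constant on an open set. The KG equation gives $\partial_\mu\tilde\alpha\,\partial^\mu\tilde\alpha=\tilde m^2$ and $\Box\tilde\alpha=0$. Then $n_\mu=\partial_\mu\tilde\alpha/\tilde m$ has $\theta=0$, while $R_{\mu\nu}n^\mu n^\nu=\kappa V-\Lambda>0$. This contradicts (19).

**Variable modulus.** Define

$$
q(u)=c^2-\frac1{1+u},\qquad\ell(u)=\frac{q'}q,
$$

where a prime denotes $d/du$. Consider a small connected neighbourhood on which $u>0$, $du\ne0$ and $q\neq0$. Since the rank is one, both phases are functions of $u$ there. Put

$$
j=2u\alpha',\qquad J=2u\tilde\alpha',\qquad Y=\partial_\mu u\,\partial^\mu u.
$$

Then

$$
h=\frac{M^2}{4u}\left(\frac1{1+u}+j^2\right)du^2,\qquad\tilde h=\frac{c^2M^2}{4u}\left(1+J^2\right)du^2,
$$

and (18) becomes

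$$
j^2-c^2J^2=q.\tag{20}
$$

In particular $(j,J)\ne(0,0)$.

The currents $|\varphi|^2\partial_\mu\alpha$ and $|\Phi|^2\partial_\mu\tilde\alpha$ are conserved, so

$$
j\,\Box u+j'Y=0,\qquad J\,\Box u+J'Y=0.\tag{21}
$$

The equation for the modulus of the KG field is

$$
\Box u=\frac{1+J^2}{2u}\,Y-2\tilde m^2u.\tag{22}
$$

If $Y$ vanished at a point, (21) would give $\Box u=0$ and (22) would give $\Box u\ne0$. Thus $Y\neq0$, and (21) implies $jJ'-j'J=0$. The vector $(j,J)$ therefore has a constant direction. By (20) and (21),

$$
J^2=b\,q,\qquad\Box u=-\tfrac12\ell\,Y,
$$

with $b$ a constant. Equation (22) now determines $Y$:

$$
Y=\frac{4\tilde m^2u^2}D,\qquad D=1+J^2+u\ell.\tag{23}
$$

In both cases treated below $|u\ell|<1$, so $D>0$. Then $n_\mu=\partial_\mu u/\sqrt Y$ is a unit timelike gradient, because $Y$ is a function of $u$. Its expansion is

$$
\theta=\frac{\Box u}{\sqrt Y}-\frac{Y'}{2\sqrt Y}=-\frac{\sqrt Y}uE=-\frac{2\tilde mE}{\sqrt D},\qquad E=1+\frac{u\ell}2-\frac{uD'}{2D}.\tag{24}
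$$

Since $\dot u=\sqrt Y$, wherever $E\neq0$ we have

$$
\frac{\dot\theta}{\theta^2}=-\frac uE\left(\frac{E'}E-\frac{D'}{2D}\right).\tag{25}
$$

Moreover $\tilde h_{\mu\nu}n^\mu n^\nu=V(1+J^2)/D$, so (14) gives

$$
R_{\mu\nu}n^\mu n^\nu=\kappa V\,\frac{1+J^2-u\ell}D-\Lambda>0.\tag{26}
$$

To contradict (19), it is enough to show that $\dot\theta/\theta^2\ge-1/3$.

*Equal masses.* For $c=1$ we have $q=u/(1+u)$ and $u\ell=1/(1+u)$, so the formulas above hold for every $u>0$. Here $b\ge0$. Setting $\delta=1/(1+b)\in(0,1]$, we find

$$
D=\frac{2\delta+u}{\delta(1+u)},\qquad E=\frac{3\delta+u}{2\delta+u}.
$$

Equation (25) becomes

$$
\frac{\dot\theta}{\theta^2}=\frac{u\,(u+5\delta-6\delta^2)}{2(1+u)(3\delta+u)^2}\ \ge\ -\frac{u\delta}{2(3\delta+u)^2}\ \ge\ -\frac1{24}.\tag{27}
$$

We used $5\delta-6\delta^2\ge-\delta$ and $(3\delta+u)^2\ge12\delta u$. This contradicts (19).

*Unequal masses.* For $c\ne1$ we have $q(0)\neq0$. Choose $u_1>0$, depending only on $c$, such that $q\ne0$ and $|u\ell|\le\frac12$ on $[0,u_1]$. On that interval

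$$
D\ge\tfrac12(1+J^2),\qquad D'=J^2\ell+(u\ell)',\qquad D''=J^2q''/q+(u\ell)''.
$$

Hence $D'/D$ and $D''/D$ are bounded by constants that depend on $c$ but not on $b$. It follows that $E=1+O(u)$, $E'=O(1)$ and $\dot\theta/\theta^2=O(u)$, uniformly in $b$. So there is $u_0\in(0,u_1]$, depending only on $c$, such that (19) fails for $0<u<u_0$.

Set $u_0=\infty$ when $c=1$. In either case the open set $\{0<u<u_0\}$ contains no point with $du\ne0$, and no open subset on which $u$ is constant. It must be empty. Connectedness of the region now gives our main result.

**Result 2.** *Let $\Lambda\le0$. Suppose that a metric on a connected region solves both the Einstein-Cartan-DKP equations with mass $m>0$ and the Einstein-KG equations for a complex field of mass $\tilde m>0$.*

1. *If $\tilde m=m$, both fields vanish identically.*
2. *If $\tilde m\ne m$, either both fields vanish identically or $|\varphi|^2\ge u_0M^2$ everywhere, where $u_0>0$ depends only on $m/\tilde m$. In particular, both vanish if $\varphi$ has a zero or tends to zero along some sequence of points.*

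No symmetry, boundary condition or genericity is assumed in part 1. The sign of $\Lambda$ cannot be left free. For $\Lambda>0$, the Einstein static universe of radius $\Lambda^{-1/2}$, with $\varphi=\Phi=\rho e^{-imt}$ and $\kappa m^2\rho^2=\Lambda$, is a torsion-free solution of both theories.

### C. Comparison with many KG fields

We now allow any number $N$ of real fields and any smooth potential $W$. The matter Lagrangian is $\partial_\mu\Phi\cdot\partial^\mu\Phi-W(\Phi)$, with $\Phi\in\mathbb R^N$, and $\Lambda$ is arbitrary.

For a DKP solution, put $P^{AB}=\partial_\mu\varphi^A\partial^\mu\varphi^B$. Suppose that at a point $p$:

- **(a)** $d\varphi$ has rank two and its kernel is a timelike plane;
- **(b)** along some curve through $p$ on which $\varphi$ is constant, the first three derivatives of $P^{AB}$ at $p$ are linearly independent.

Assume that the same metric solves the $N$-field theory near $p$. Again $\tilde h-h=\lambda g$ for some function $\lambda$, now with $\tilde h_{\mu\nu}=\partial_\mu\Phi\cdot\partial_\nu\Phi$.

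On the kernel of $d\varphi$ this reads $\tilde h=\lambda g$. There $g$ is indefinite while $\tilde h\ge0$, so $\lambda=0$ near $p$. It follows that $\Phi=F(\varphi)$, where $F$ is an isometric immersion of a piece of the hyperbolic plane into $\mathbb R^N$.

Let $B_{AB}$ be the second fundamental form of $F$. The component of the field equation $\Box\Phi=-\frac12\operatorname{grad}W$ normal to the immersed surface is

$$
B_{AB}(\varphi)\,P^{AB}=-\tfrac12(\operatorname{grad}W)^\perp\big(F(\varphi)\big).\tag{28}
$$

Along the curve in (b), both $B_{AB}$ and the right-hand side are constant. Differentiating (28) three times shows that $B_{AB}$ annihilates three independent symmetric $2\times2$ matrices. Hence $B_{AB}=0$ at $\varphi(p)$. The Gauss equation then makes the curvature of $G$ vanish there, a contradiction.

Conditions (a) and (b) persist under small $C^4$ changes of $(g,\varphi)$. To see that they can be met, use the data of (16) with

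$$
\begin{pmatrix}\varphi^1\\\varphi^2\end{pmatrix}=\epsilon\,Q(z)^{1/2}\begin{pmatrix}x\\y\end{pmatrix},\qquad Q(z)=\begin{pmatrix}1+z&z^2\\z^2&1+z^3\end{pmatrix},\qquad\epsilon>0.
$$

On the $z$ axis we have $\varphi=0$, $\Omega=1$ and $P=-\epsilon^2Q(z)$. The kernel of $d\varphi$ is spanned by $\partial_z$ and the normal to the initial surface. The first three derivatives of $Q$ at $z=0$ are independent, so both conditions hold.

**Result 3.** *If an Einstein-Cartan-DKP solution satisfies (a) and (b) at $p$, then on no neighbourhood of $p$ does its metric solve the Einstein equations with minimally coupled KG fields, whatever their number and potential. Such solutions form a nonempty open set, which contains fields of arbitrarily small amplitude.*

### D. Comparison with the nonminimally coupled KG field

Finally, one might try to trade the torsion for a coupling to curvature. Consider

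$$
L=-\frac{f(\Phi)}{2\kappa}R+\partial_\mu\Phi^*\partial^\mu\Phi-W(\Phi),\tag{29}
$$

with arbitrary smooth $f>0$ and $W$ on an open subset of the complex plane. When the space-time metric is multiplied by $f$, this becomes Einstein gravity with the field-space metric [14]

$$
G^f=\frac{|d\Phi|^2}f+\frac3{4\kappa}(d\ln f)^2=\frac3\kappa\,\frac{|d\Phi|^2+dZ^2}{Z^2},\qquad Z=\sqrt{3f/\kappa}.\tag{30}
$$

The last expression shows that $G^f$ is the metric induced on the graph of $Z$ in a three-dimensional hyperbolic space of curvature $-\kappa/3$.

Suppose that a smooth point transformation

$$
(g,\varphi)\longmapsto\big(\omega(\varphi)\,g,\ F(\varphi)\big),\qquad\omega>0,\tag{31}
$$

takes every local DKP solution to a solution of (29). The Einstein-frame metric of the image is $e^{2\chi(\varphi)}g$, where $e^{2\chi}=\omega\cdot(f\circ F)$. Its Ricci tensor is

$$
R_{\mu\nu}-2\chi_{;\mu\nu}+2\partial_\mu\chi\,\partial_\nu\chi
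$$

plus a multiple of $g_{\mu\nu}$.

Use the data of (16) with $\varphi^A=\varphi_0^A+v^Axy$, for arbitrary constants $\varphi_0$ and $v$. At the origin $d\varphi=0$, so both Ricci tensors are proportional to $g$. Their $xy$ components give $v^A\partial_A\chi(\varphi_0)=0$. Hence $\chi$ is constant, and the two Ricci tensors agree for every solution.

The rank argument following (17) now applies to $h$ and the pull-back of $G^f$, and shows that they are equal. The data $\varphi^A=\varphi_0^A+v^Ax$ then give $F^*G^f=G$.

We have thus obtained an isometric immersion of the complete hyperbolic plane of curvature $-3\kappa/4$ into hyperbolic space of curvature $-\kappa/3$. Its shape operator $\mathcal S$ satisfies the same Codazzi equation as in Euclidean space, and the Gauss equation gives

$$
\det\mathcal S=-\frac{3\kappa}4+\frac\kappa3=-\frac{5\kappa}{12}.
$$

The operator $3\mathcal S/\sqrt5$ has determinant $-3\kappa/4$, so it satisfies the Euclidean Gauss and Codazzi equations. The plane is simply connected, and Bonnet's theorem gives an isometric immersion of it into $\mathbb R^3$. This contradicts Hilbert's theorem [15], which states that no complete surface of constant negative curvature can be smoothly and isometrically immersed in $\mathbb R^3$.

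**Result 4.** *For no choice of $f$ and $W$ does a point transformation (31) take all Einstein-Cartan-DKP solutions to solutions of (29).*

When (29) is phase invariant, the difference already appears in weak fields. We use the known relation between field-space curvature and scattering [16], with $\Lambda=0$ and a flat vacuum at zero field.

A rotationally symmetric field-space metric with curvature $k$ at the origin can be written as $|d\varphi|^2+\frac k4(d|\varphi|^2)^2+\dots$. For two particles of like charge, the quartic term adds $-\frac k2(s-4m^2)$ to the tree amplitude of graviton exchange, where $s$ is the squared centre-of-mass energy. A potential can add only a constant. For the DKP field the addition is

$$
\Delta\mathcal M=3\pi G_N\,(s-4m^2).\tag{32}
$$

If instead $f$ depends only on $|\Phi|$, the graph in (30) is umbilic at $\Phi=0$, so $k\ge-\kappa/3$. The coefficient of $s$ is then at most $4\pi G_N/3$, which is smaller than the coefficient in (32).

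## III. DKP field in a flat Friedmann universe

Two-field cosmologies with a hyperbolic field space are known to reduce to linear oscillators for one special curvature and suitable potentials [17]. The DKP field has exactly that curvature and such a potential, with no parameter to adjust. This provides explicit examples of the preceding results.

Take $ds^2=\mathcal N^2dt^2-a^2d\mathbf x^2$ and $\varphi=\varphi(t)$, and define

$$
\zeta=a^{3/2}\varphi,\qquad\Xi=a^{3/2}X,\qquad\text{so that}\qquad M^2a^3=\Xi^2-|\zeta|^2.
$$

The gravitational kinetic term is $-3a\dot a^2/(\kappa\mathcal N)=-M^2(da^{3/2}/dt)^2/\mathcal N$. Hence (12) reduces to

$$
L=\frac{|\dot\zeta|^2-\dot\Xi^2}{\mathcal N}-\mathcal N\left[m^2|\zeta|^2+\frac{3\Lambda}4\left(\Xi^2-|\zeta|^2\right)\right].\tag{33}
$$

In the gauge $\mathcal N=1$ the evolution equations are linear. For $\Lambda=0$, the general expanding solution, including the constraint from varying $\mathcal N$, is

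$$
\zeta=C_+e^{imt}+C_-e^{-imt},\qquad\Xi=m\sqrt{2\left(|C_+|^2+|C_-|^2\right)}\,(t-t_0),\tag{34}
$$

on the interval where $\Xi>|\zeta|$. For example,

$$
a^3=2m^2t^2-1,\qquad\varphi=\frac{Me^{-imt}}{\sqrt{2m^2t^2-1}},\qquad K_0=\frac2{t\,(2m^2t^2-1)}.\tag{35}
$$

Every solution (34) starts from $a=0$ at a finite time, so this torsion does not produce a bounce. In every one of them $\varphi\to0$ as $t\to\infty$. By Result 2, none of these universes can be generated by a free complex KG field of any positive mass.

## IV. Conclusions and comments

The interaction found in [4] survives when the torsion is determined by the field itself, and it has a simple geometric meaning: it turns the flat field space of KG theory into a hyperbolic plane. For equal masses and $\Lambda\le0$, this changes the metric of every non-vacuum solution. More fields and other potentials cannot reproduce all of these metrics, and a curvature coupling cannot absorb the effect.

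The size of the effect is governed by $\kappa|\varphi|^2$ and not by the energy density. Indeed, for $\Lambda=0$, a constant rescaling of lengths together with the inverse rescaling of $m$ maps solutions to solutions with the same field amplitude.

The conclusions are stable under the ambiguity studied in [7]. Adding $(\frac12-\nu)\,\partial_a(\varphi^*A^a+\text{c.c.})$ to (2) before coupling replaces $\frac12K_\mu$ by $\nu K_\mu$ in (6). For $\nu\ne0$, the only change in (12) is that $M^2=1/(3\kappa\nu^2)$. Results 2 and 3 therefore hold for every $\nu\neq0$, and Result 4 holds for $|\nu|>1/3$. The KG theory is recovered only at $\nu=0$. The teleparallel equivalence established in [4] is unaffected, since there the matter couples to the Levi-Civita connection written in other variables.

Two cases lie outside Result 2. We have not classified the common space-times with $\Lambda>0$, nor those with unequal masses in which $|\varphi|^2\ge u_0M^2$ everywhere. In both cases the argument following (18) still shows that $d\varphi$ has rank at most one.

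## References

[1] R. J. Duffin, Phys. Rev. **54**, 1114 (1938); N. Kemmer, Proc. Roy. Soc. A **173**, 91 (1939); G. Petiau, Acad. Roy. Belg. Cl. Sci. Mém. **16**, No. 2 (1936).

[2] V. Ya. Fainberg and B. M. Pimentel, Theor. Math. Phys. **124**, 1234 (2000); J. T. Lunardi, B. M. Pimentel, R. G. Teixeira and J. S. Valverde, Phys. Lett. A **268**, 165 (2000).

[3] J. T. Lunardi, B. M. Pimentel and R. G. Teixeira, arXiv:gr-qc/9909033.

[4] J. T. Lunardi, B. M. Pimentel and R. G. Teixeira, Gen. Rel. Grav. **34**, 491 (2002), arXiv:gr-qc/0105122.

[5] R. Casana, J. T. Lunardi, B. M. Pimentel and R. G. Teixeira, arXiv:gr-qc/0203068.

[6] R. Casana, V. Ya. Fainberg, J. T. Lunardi, B. M. Pimentel and R. G. Teixeira, arXiv:gr-qc/0209083.

[7] M. Kaźmierczak, arXiv:0811.1932 and arXiv:0906.3523.

[8] F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. **48**, 393 (1976).

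[9] G. K. Karananas, M. Shaposhnikov, A. Shkerin and S. Zell, arXiv:2106.13811.

[10] I. Andrei, D. Iosifidis, L. Järv and M. Saal, arXiv:2609.07856.

[11] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).

[12] K. Kuchař, Czech. J. Phys. B **13**, 551 (1963); D. S. Krongos and C. G. Torre, arXiv:1503.06311.

[13] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Sec. 4.1.

[14] D. I. Kaiser, arXiv:1003.1159.

[15] M. P. do Carmo, *Differential Geometry of Curves and Surfaces* (Prentice-Hall, 1976), Sec. 5-11.

[16] R. Alonso, E. E. Jenkins and A. V. Manohar, arXiv:1602.00706.

[17] A. Paliathanasis and M. Tsamparlis, arXiv:1408.1798; L. Anguelova, E. M. Babalic and C. I. Lazaroiu, arXiv:1809.10563.
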